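\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[square,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\title{Smoothable compressed Gorenstein points\\ via Cayley--Bacharach relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
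Bertone, Cioffi and Roggero proved that local Gorenstein algebras with Hilbert function $(1,7,7,1)$ are smoothable in characteristic other than $2$ and $3$. We settle the same question for every compressed Gorenstein Hilbert function and in every characteristic. Over an algebraically closed field, all compressed Gorenstein algebras of embedding dimension $n\ge4$ and socle degree $j\ge3$ are smoothable if and only if either $n=4$ and $j\le8$, or $(n,j)$ is one of $(5,3)$, $(5,4)$, $(6,4)$, $(7,3)$, $(7,4)$. In characteristic $0$, the same list tells exactly when the apolar algebra of a general form is smoothable. The proofs use no computer calculation.
\end{abstract}

\section*{Introduction}

We study the smoothability of the Gorenstein points whose Hilbert function is as large as possible. Let $K$ be a field and $R=K[x_1,\dots,x_n]$. A local Artin Gorenstein $K$-algebra with residue field $K$ is \emph{compressed of type $(n,j)$}, where $j\ge2$, if its Hilbert function is $i\mapsto\min\{\dim R_i,\dim R_{j-i}\}$. It need not be graded. The main theorem of \citet{BCR} says that the algebras of type $(7,3)$ are smoothable when $K$ is infinite and $\mathrm{char}(K)\ne2,3$. We extend it to a complete classification. Consider the condition
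\begin{equation}\tag{$*$}\label{list}
\begin{gathered}
n\le3,\quad\text{or}\quad j=2,\quad\text{or}\quad n=4\text{ and }j\le8,\\
\text{or}\quad (n,j)\in\{(5,3),(5,4),(6,4),(7,3),(7,4)\}.
\end{gathered}
\end{equation}
Our results are the following.
\begin{itemize}
\item[(i)] If \eqref{list} holds, then over any field every compressed algebra of type $(n,j)$ is smoothable (Theorems \ref{th:small}, \ref{th:567}, \ref{th:47} and \ref{th:4}).
\item[(ii)] If \eqref{list} fails, a general compressed algebra of type $(n,j)$ over $\overline K$ is not smoothable. In characteristic $0$, a general \emph{graded} one is not smoothable either (Theorem \ref{th:non}).
\end{itemize}

Some cases of (i) are known. Gorenstein algebras with $n\le3$ are smoothable \citep{Kl}. In characteristic other than $2$ and $3$, the case $j=2$ and the types $(4,3)$ and $(5,3)$ are covered by \citet{CJN}, and the type $(7,3)$ by \citet{BCR}, whose proof rests on machine computations. Here the type $(7,3)$ follows, in all characteristics, from a short argument on the graph of a cube. To our knowledge, (i) is new for the Hilbert functions
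\begin{gather*}
(1,4,10,4,1),\quad(1,5,15,5,1),\quad(1,6,21,6,1),\quad(1,7,28,7,1),\\
(1,4,10,10,4,1),\quad(1,4,10,20,10,4,1),\\
(1,4,10,20,20,10,4,1),\quad(1,4,10,20,35,20,10,4,1).
\end{gather*}

The first half of (ii) is essentially classical. It combines the parameter count of \citet{Ia} (see also \citealp[Section 6]{BB}) with the example $(1,6,6,1)$ \citep{IE,IK}. That count does not apply to graded algebras. For these, nonsmoothability was known for $j=3$ \citep{IK,Sz} and, by computer, for finitely many pairs with $j$ odd \citep{IK,KK}. The method there is to show that the negative tangents are trivial, which never happens for even $j$; see \citet[Problems XVIII and XIX]{Je}. Our argument works for both parities, but it needs characteristic $0$.

To prove (i), we reduce smoothability to an interpolation problem, in the spirit of Terracini's lemma. We must find a finite scheme of the right length in $\PP^n$ that carries a Cayley--Bacharach relation of degree $j-1$ and along which no form of degree $j$ is singular. For the connection between Gorenstein sets of points and the inverse systems of their Artinian reductions, see \citet{ER}.

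Section \ref{sec:back} contains this reduction, and Section \ref{sec:non} proves (ii). The required schemes are built from bipartite graphs in Section \ref{sec:graphs}, from seven hyperplanes of $\PP^4$ in Section \ref{sec:star}, and from chains of linked sets of points of $\PP^3$ in Section \ref{sec:chains}.

\section{Background: inverse systems, relations and double points}\label{sec:back}

Smoothability is not affected by field extensions \citep{BJ}. \emph{From now on $K$ is algebraically closed, of arbitrary characteristic.}

Identify $P_{\le d}=(R_{\le d})^*$ with the functionals on $R$ that vanish on the monomials of degree $>d$, and let $P_d$ be its part of degree $d$. For a functional $f$, let $\Ann(f)$ be the largest ideal contained in $\ker f$. A compressed algebra of type $(n,j)$ has length $N=N(n,j)$, where
\[
N(n,2k)=\binom{n+k}{n}+\binom{n+k-1}{n},\qquad N(n,2k+1)=2\binom{n+k}{n}.
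\]
These algebras are the quotients $R/\Ann(f)$ with $f$ in an open set $\cU\subset P_{\le j}$ that meets $P_j$. The map $f\mapsto\Ann(f)$ is a morphism $\cU\to\Hilb_N(\Aff^n)$ with fibres of dimension $N$ \citep{Ia,IK}. The smoothable component of $\Hilb_N(\Aff^n)$ has dimension $nN$.

Let $\cE$ be the vector bundle over the Hilbert scheme whose points are the pairs $(X,f)$ with $f\in(R/I_X)^*$. Restricting $f$ to $R_{\le d}$ gives a morphism $\mu_d\colon\cE\to P_{\le d}$.

\begin{lemma}\label{lem:tangent}
If $f$ generates the $R$-module $(R/I_X)^*$, then the first order variation of $f$ identifies the tangent space to $\cE$ at $(X,f)$ with $(R/I_X^2)^*$.
\end{lemma}

\begin{proof}
A tangent vector consists of $h\in\mathrm{Hom}_R(I_X,R/I_X)$ and $f'\in R^*$ with $f'=-f\circ h$ on $I_X$. Since $f$ is a generator, $h\mapsto f\circ h$ is an isomorphism onto $(I_X/I_X^2)^*$.
\end{proof}

\begin{definition}
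A \emph{configuration} is a finite scheme $X\subset\PP^n$ whose components have length at most $2$. We write $|X|$ for its length and put $L_d(X)=H^0(\mathcal I_X^2(d))$. A \emph{relation of degree $d$} on $X$ is a generator of the module $H^0(\cO_X(d))^*$ that vanishes on all forms of degree $d$.
\end{definition}

For reduced $X$, a relation is an identity $\sum_{p\in X}c_pg(p)=0$ with all $c_p\ne0$, and $L_d(X)$ consists of the forms singular on $X$. ``Singular at $p$'' always includes vanishing at $p$.

A component of length $2$ with direction $v$ has ideal $I=(z_1,\dots,z_{n-1},w^2)$ in suitable affine coordinates. Let $\mathfrak m$ be the maximal ideal, and let $\varphi_i$ be the homogeneous parts of a polynomial $\varphi$. Then
\begin{equation}\label{local}
\begin{aligned}
\varphi\in I^2+\mathfrak m^3&\iff\varphi_0=\varphi_1=0,\quad\partial_v\varphi_2=0,\quad\varphi_2(v)=0;\\
\varphi\in I^2&\iff\varphi\in I^2+\mathfrak m^3\text{ and }\varphi_3(v)=0.
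\end{aligned}
\end{equation}
A configuration is a smoothable smooth point of the Hilbert scheme. Work in an affine chart containing it, and let $f$ be a generator. By Lemma \ref{lem:tangent}, \emph{$\mu_d$ is smooth at $(X,f)$ if and only if $L_d(X)=0$.}

\begin{proposition}\label{prop:crit}
Let $X\subset\PP^n$ be a configuration with a relation of degree $j-1$ and $L_{j-1}(X)=0$. Suppose that $L_j(X\cup Z)=0$ for some set $Z$ of $N(n,j)-|X|\ge0$ further points. Then every compressed algebra of type $(n,j)$ is smoothable.
\end{proposition}

\begin{proof}
The equation $\mu_{j-1}(X',f')+c\sum_{z\in Z}\mathrm{ev}_z=0$ defines a scheme that is smooth over the $c$-line at the given relation. It therefore has points with $c\ne0$ at which $f'$ is a generator and $L_j(X'\cup Z)=0$. So we may assume $Z=\emptyset$.

Consider the open set of pairs, with $X$ a configuration, at which $\mu_j$ is smooth. Its image is open and meets $P_j$, so it contains a general $F_j\in P_j$. Take $f=F_j+F_{j-1}+\dots+F_0\in\cU$. By smoothness, the arc $\sum t^{j-i}F_i$ lifts to a pair $(X_t,f_t)$ over $K[[t]]$.

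The functional $g\mapsto t^{-j}f_t(g(tx))$ has values in $K[[t]]$, reduces to $f$ modulo $t$, and vanishes on the ideal of the rescaled scheme $tX_t$. The flat limit of $tX_t$ is thus defined by a smoothable ideal of colength $N$ contained in $\Ann(f)$, hence equal to it. So a general point of $\cU$ is smoothable, and smoothability is a closed condition.
\end{proof}

It is enough to find $X$ and $Z$ over an extension of $K$. Note also that $L_j(X)=0$ implies $L_{j-1}(X)=0$.

We say that \emph{$s$ points kill} a space of forms, or a set of monomials spanning it, if no nonzero member is singular at $s$ general points. The next lemma is the tropical method of \citet{Dr}.

\begin{lemma}\label{lem:trop}
Let $E$ be a set of monomials of the same degree in $n+1$ variables.
\begin{itemize}
\item[(a)] If $|E|=n+1$ and the differences of the exponent vectors generate the lattice of integer vectors of sum zero, then one point kills $E$.
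\item[(b)] Let $E=\bigsqcup E_k$, and let $\Lambda_k$ be integral linear functions of the exponents with $\Lambda_k>\Lambda_l$ on $E_k$ for $l\ne k$. If $s_k$ points kill $E_k$, then $\sum s_k$ points kill $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Use the conditions $g=x_i\partial_ig=0$ at points of the torus. In (a), the columns $(1,\alpha)$ of their matrix at $(1,\dots,1)$ are independent over every field. In (b), translate the $k$-th group of points by $t^{-\Lambda_k}$ and multiply the column of $\alpha\in E_k$ by $t^{\Lambda_k(\alpha)}$. At $t=0$ the matrix is block diagonal with injective blocks.
\end{proof}

\begin{theorem}\label{th:small}
If $n\le3$ or $j=2$, every compressed algebra of type $(n,j)$ is smoothable.
\end{theorem}

\begin{proof}
For $n\le3$ see \citet{Kl}. For $j=2$ apply Proposition \ref{prop:crit} to $n+2$ general points.
\end{proof}

\section{Compressed points outside the smoothable component}\label{sec:non}

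In this section we treat the pairs that do not satisfy \eqref{list}.

\begin{lemma}\label{lem:count}
If \eqref{list} fails and $(n,j)\ne(6,3)$, then $\binom{n+j}{n}\ge(n+1)N(n,j)$.
\end{lemma}

\begin{proof}
Put $\rho_j=\binom{n+j}{n}/N(n,j)$. Then $\rho_{2k+2}=\rho_{2k+1}$ and
\[
\frac{\rho_{2k+1}}{\rho_{2k}}=1+\frac{n^2-n}{(2k+1)(2n+2k)}.
\]
So it suffices to check the least $j$ for each $n$. For $(4,9)$, $(5,5)$, $(6,5)$, $(7,5)$ we get $715\ge700$, $252\ge252$, $462\ge392$, $792\ge576$. For $j=3$ the inequality reads $n^2-7n-6\ge0$, which holds for $n\ge8$.
\end{proof}

The next argument is modelled on the generic validity of Whitney's condition (a).

\begin{proposition}\label{prop:graded}
Let $\mathrm{char}(K)=0$. If $R/\Ann(F)$ is smoothable for general $F\in P_j$, then $\binom{n+j}{n}<(n+1)N(n,j)$.
\end{proposition}

\begin{proof}
Let $\cE^{sm}$ be the restriction of $\cE$ to the reduced smoothable component. Translating $(\Ann(F),F)$ gives a morphism $B=(\cU\cap P_j)\times\Aff^n\to\cE^{sm}$.

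Sending a reduced $X$ to $V(I_X^2)$ defines a rational map from $\cE^{sm}$ to $\Hilb_{(n+1)N}(\PP^n)$. Let $\cE'$ be a resolution of the closure of its graph. Each $y\in\cE'$ gives an ideal $J_y\subset R$ of colength at most $(n+1)N$. The $\cO_{\cE'}$-linear map $R\otimes\cO_{\cE'}\to\Omega_{\cE'}$, $g\mapsto d(f(g))$, vanishes on the ideal of this family. Indeed, it does so generically by Lemma \ref{lem:tangent}, and $\Omega_{\cE'}$ is locally free. Hence the variation of $f$ along any tangent vector at $y$ lies in $J_y^\perp$.

Apply generic smoothness to the surjection $(B\times_{\cE^{sm}}\cE')_{\mathrm{red}}\to B$. We get a point $y$ over some $(F,a)\in B$ to which all tangent vectors of $B$ lift. Move $a$ to the origin. Then $J_y^\perp$ contains $P_j$ and the nonzero functional $F\circ\partial_1\in P_{j+1}$. Being an $R$-module, it also contains $P_{\le j}$. So its dimension exceeds $\binom{n+j}{n}$.
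\end{proof}

We include a proof for the type $(6,3)$ in order to cover all characteristics. A cubic of the shape used here appears in \citet{JeVSP}.

\begin{lemma}\label{lem:63}
There is a nonsmoothable graded algebra of type $(6,3)$.
\end{lemma}

\begin{proof}
Use variables $u_1,u_2,u_3,v_1,v_2,v_3$, and let $\{i,k,l\}=\{1,2,3\}$. Let $F$ take the value $1$ on $u_1u_2u_3$ and on each $u_iv_i^2$, a value $\lambda\ne0,\pm1$ on $v_1v_2v_3$, and $0$ on all other monomials. The Hilbert function is $(1,6,6,1)$, and $I=\Ann(F)$ contains
\[
u_i^2,\quad u_iv_k,\quad v_i^2-u_ku_l,\quad v_kv_l-\lambda u_iv_i.
\]
Modulo $I^2$, products of two of these monomials vanish, and
\begin{gather*}
u_i^3u_l\equiv u_i^2v_k^2\equiv0,\qquad\lambda u_i^3v_i\equiv u_i^2v_kv_l\equiv0,\qquad u_iv_k^3\equiv u_i^2u_lv_k\equiv0,\\
u_iv_iv_k^2\equiv\lambda u_iu_lv_kv_l\equiv0,\qquad
u_i^2v_iv_l\equiv\lambda u_i^2u_kv_k\equiv\lambda u_iv_kv_l^2\equiv\lambda^2u_i^2v_iv_l.
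\end{gather*}
The last chain vanishes because $\lambda^2\ne1$. Products of two binomials eliminate the quartics in the $v_i$ alone, and give $v_i^4\equiv0$. So $(R/I^2)_4$ is spanned by the twelve classes
\[
u_i^2u_ku_l\equiv u_i^2v_i^2,\quad u_1u_2u_3v_k\equiv u_iv_i^2v_k,\quad\lambda u_iu_kv_k^2\equiv u_iv_1v_2v_3,\quad u_iv_i^3.
\]
Any variable times one of the first three left-hand sides is divisible by a vanishing quartic. Any variable times $u_iv_i^3$ is divisible by a vanishing quartic or by one of the first three right-hand sides. Hence $(R/I^2)_5=0$.

The tangent space to $\Hilb_{14}(\Aff^6)$ at $I$ thus has dimension $\dim I/I^2\le84+12-14=82$. The smoothable component has dimension $84$, so it does not contain $I$.
\end{proof}

\begin{theorem}\label{th:non}
If \eqref{list} fails, then $R/\Ann(f)$ is not smoothable for general $f\in P_{\le j}$. If $\mathrm{char}(K)=0$, the same holds for general $f\in P_j$.
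\end{theorem}

\begin{proof}
Lemma \ref{lem:63} settles $(6,3)$. Otherwise, by Lemma \ref{lem:count}, the translates of the compressed schemes form an irreducible family of nonreduced schemes of dimension $\binom{n+j}{n}-N+n>nN$. This gives the first statement. The second follows from Lemma \ref{lem:count} and Proposition \ref{prop:graded}.
\end{proof}

\section{Smoothable points of embedding dimension $5$, $6$ and $7$}\label{sec:graphs}

Let $\Gamma$ be the graph $K_{3,3}$ if $n=5$, the graph of a cube with one vertex deleted if $n=6$, and the graph of a cube if $n=7$. Index the coordinate points $e_i$ of $\PP^n$ by its vertices, and write $\Gamma(i)$ for the set of neighbours of $i$. In each case $\Gamma$ is bipartite, and deleting a vertex $l$ together with $\Gamma(l)$ leaves a forest $\Gamma_l$.

Let $X_\Gamma$ be the union of the schemes of length $2$ at the points $e_i$ with directions $v_i=\sum_{k\in\Gamma(i)}e_k$. Put $s_i=\pm1$ according to the side of $i$. For every quadric $q$ and every cubic $g$,
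\begin{equation}\label{graphrel}
\sum_is_i\,\partial_{v_i}q(e_i)=0,\qquad
\sum_is_i\bigl(|\Gamma(i)|\,g(e_i)-\partial_{v_i}g(e_i)\bigr)=\sum_{\substack{ik\text{ edge}\\ s_i=1}}g(e_i-e_k).
\end{equation}

\begin{lemma}\label{lem:cubics}
We have $L_3(X_\Gamma)=0$ for $n=5,7$, and $\dim L_3(X_\Gamma)\le1$ for $n=6$.
\end{lemma}

\begin{proof}
A cubic in $L_3(X_\Gamma)$ has only squarefree monomials; call their coefficients $[ikl]$. If $\Gamma(i)=\{k,l,m\}$, then by \eqref{local} any two of $[ikl],[ikm],[ilm]$ have sum zero, and so do all three. Hence they vanish. If $\Gamma(i)=\{k,l\}$, we get $[ikl]=0$ directly.

For a vertex $i$ of $\Gamma_l$, \eqref{local} gives $\sum_{k\in\Gamma(i)}[ikl]=0$, and the terms with $k\in\Gamma(l)$ are zero. So the $[ikl]$ are weights on the edges of the forest $\Gamma_l$ with sum zero at each vertex. Removing leaves one at a time shows that they vanish.

Only triples containing no edge remain. The cubic condition in \eqref{local} removes those of the form $\Gamma(i)$. This leaves no triple for $n=5,7$ and one for $n=6$.
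\end{proof}

\begin{lemma}\label{lem:quartics}
Let $n=7$, and let $X$ be the union of $X_\Gamma$ and the $12$ points $e_i-e_k$ given by the edges. Then $16$ points kill $L_4(X)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\varphi\in L_4(X)$, and denote coefficients by brackets. For an edge $ik$, singularity at $e_i$, $e_k$ and $e_i-e_k$ gives $[iikk]=0$ and $[iikl]=[ikkl]$ for $l\ne i,k$. The proof of Lemma \ref{lem:cubics} applies to these common values and shows that they vanish. The cubic condition at $e_i$ then removes the monomial $x_i\prod_{k\in\Gamma(i)}x_k$.

Call the variables of the two sides $a_1,\dots,a_4$ and $b_1,\dots,b_4$, with $a_i$ opposite to $b_i$. Let $A$ and $B$ be the spaces of squarefree quadrics in the $a_i$ and in the $b_i$. Listing the remaining monomials by bidegree gives
\[
\varphi\in A^2\oplus\sum_ia_ib_iA\oplus\Bigl(AB+\sum_iKa_i^2b_i^2\Bigr)\oplus\sum_ia_ib_iB\oplus B^2.
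\]

\emph{Step 2.} Make $\varphi$ singular at four general points of $\{b=0\}$ and at four of $\{a=0\}$. They determine general pencils $A'\subset A$ and $B'\subset B$. The quartics singular at $8$ general points of $\PP^3$ form the square of the pencil of quadrics through them (see the beginning of Section \ref{sec:chains}). So $\varphi$ lies in the $62$-dimensional space obtained by replacing $A,B$ with $A',B'$ in the four outer summands. We must show that $8$ points kill this space, and we may specialize the pencils.

Rename $(a_1,a_2,a_3,a_4)=(x_0,y_0,x_2,y_2)$ and $(b_1,b_2,b_3,b_4)=(y_3,x_1,y_1,x_3)$, with indices modulo $4$. Put $D_k=x_ky_k$ and $z_k=x_{k+1}y_k$; the $z_k$ are the products $a_ib_i$. Take $A'=\langle D_0,D_2\rangle$ and $B'=\langle D_1,D_3\rangle$. The space is then spanned by the four cyclic shifts $E_k$ of
\[
E_0=D_0\cdot\{D_0,D_1,D_2,z_0,z_1,z_2,z_3,x_1x_3,x_1y_3,y_1x_3,y_1y_3\}\cup\{z_0^2\}
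\]
and by the $16$ \emph{words}, that is, the monomials with one letter of each index. We write $xyyx$ for $x_0y_1y_2x_3$, and so on.

\emph{Step 3.} Let $d_k=\deg_{x_k}+\deg_{y_k}$ and $\epsilon_k=\deg_{y_k}-\deg_{x_k}$. Put
\[
\lambda_2=-\lambda_0=2\epsilon_1,\qquad\lambda_3=-\lambda_1=2\epsilon_0+\epsilon_1+\epsilon_2+\epsilon_3.
\]
Apply Lemma \ref{lem:trop}(b) with $\Lambda_k=M^2d_k+Md_{k+1}+\lambda_k$ and $M\gg0$, breaking the ties at $D_0D_2$ and $D_1D_3$ by a small perturbation. The $k$-th cell is contained in $E_k\cup W_k$, where
\begin{align*}
W_0&=\{yxxx,yxyx,yxxy,xxyy\},&W_1&=\{xxxx,xyxx,xxyx,xxxy\},\\
W_2&=\{xyyy,xyxy,xyyx,yyxx\},&W_3&=\{yyyy,yxyy,yyxy,yyyx\}.
\end{align*}
Let $\delta_k$ be the exponent vector of $x_k/y_k$. The differences within $W_0$, or within $W_2$, generate $\delta_0,\delta_2,\delta_3$. Those within $W_1$, or within $W_3$, generate $\delta_1,\delta_2,\delta_3$.

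It remains to see that two points kill $E_k\cup W_k$. Shift the indices so that $E_k$ becomes $E_0$. The missing vector is then $\delta_3$ or $\delta_1$. Accordingly, cut the set into two halves of eight monomials by the following weights on $(x_0,y_0,x_1,y_1,x_2,y_2,x_3,y_3)$.
\begin{center}\small
\begin{tabular}{cccl}
missing&weights&cut&upper half, divided by $D_0$\\\hline
$\delta_3$&$(2,2,0,1,1,0,0,0)$&$\ge5$&$D_0,D_1,D_2,z_0,z_1,z_3,y_1x_3,y_1y_3$\\
$\delta_1$&$(4,3,1,1,0,2,1,0)$&$\ge9$&$D_0,D_1,D_2,z_0,z_2,z_3,y_1x_3,x_1x_3$
\end{tabular}
\end{center}
In each row the eight quadrics are the edges of a connected graph on the eight variables with an odd cycle. So the upper half satisfies Lemma \ref{lem:trop}(a).

The lower half consists of the four words, $z_0^2$, and $D_0\{z_2,x_1y_3,x_1x_3\}$ or $D_0\{z_1,x_1y_3,y_1y_3\}$ respectively. The last two monomials differ by the missing vector. The vectors $(d_0,d_1,d_2,d_3)$ that occur are $1111$, $2200$, $2101$, and $2011$ or $2110$. Their differences generate the vectors of sum zero in $\mathbb Z^4$. So the lower half also satisfies Lemma \ref{lem:trop}(a).
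\end{proof}

\begin{theorem}\label{th:567}
Every compressed algebra of type $(5,3)$, $(7,3)$, $(5,4)$, $(6,4)$ or $(7,4)$ is smoothable.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:crit}, with the relations \eqref{graphrel}. For $(5,3)$ and $(7,3)$ take $X=X_\Gamma$ and use Lemma \ref{lem:cubics}. For $(7,4)$ use Lemmas \ref{lem:cubics} and \ref{lem:quartics}, noting that $28+16=44=N(7,4)$.

Now let $n\in\{5,6\}$, $r=\binom{n+1}{2}$ and $H=\{\sum x_i=0\}$. Choose $p_1,\dots,p_r\in H$, the first nine being the points $e_i-e_k$. Since $L_2(X_\Gamma)=0$ and $\dim L_3(X_\Gamma)\le1$, we may assume that no nonzero member of $L_3(X_\Gamma)$ vanishes at $p_r$. Consider the equation
\[
\mu_3(X',f')+\sum c_i\,\mathrm{ev}_{p_i}=0,\qquad p_i\in H.
\]
It has a solution by \eqref{graphrel}, at which the differential with respect to $(X',f')$ and $c_r$ is surjective. Hence it has a solution with the $p_i$ general in $H$ and $c_1,\dots,c_{r-1}\ne0$. We may assume that $f'$ is still a generator, $X'\cap H=\emptyset$, $L_2(X')=0$, and no nonzero member of $L_3(X')$ vanishes at $p_r$.

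Let $X=X'\cup\{p_i:c_i\ne0\}$ and $Z=\{p_i:c_i=0\}$. The total length is $2n+2+r=N(n,4)$. By the Alexander--Hirschowitz theorem, which holds over any infinite field \citep{AH,BO}, $r-1$ points kill the cubics on $H$ and $r$ points kill the quartics on $H$. So every member of $L_3(X)$ or $L_4(X\cup Z)$ is divisible by $\sum x_i$. The quotient lies in $L_2(X')$, or lies in $L_3(X')$ and vanishes at $p_r$. In both cases it is zero.
\end{proof}

\section{Smoothable points with Hilbert function $(1,4,10,20,20,10,4,1)$}\label{sec:star}

In this section we construct a configuration of length $70$ with $\dim L_7=1$, and then remove the last septic by a deformation.

Fix general linear forms $\ell_a$ on $K^5$, for $a\in\mathbb Z/7$. They define $21$ planes, $35$ lines and $35$ points of $\PP^4$. For an ordered quadruple $\sigma=abcd$, define $p_\sigma\in K^5$ by $\ell(p_\sigma)=\det(\ell_a,\ell_b,\ell_c,\ell_d,\ell)$, and put $\Pi_\sigma=\prod_{e\notin\sigma}\ell_e$.

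Let $\alpha$ be an alternating function on triples. Define $v_\sigma\in K^5/Kp_\sigma$, alternating in $\sigma$, by $\ell_d(v_{abcd})=\alpha_{abc}$. When $\sigma$ is understood, we write $v_a=\ell_a(v_\sigma)=\pm\alpha_{\sigma\setminus a}$. Let $X_\alpha$ be the union of the $35$ schemes of length $2$ at the $p_\sigma$ with directions $v_\sigma$.

For a sextic $\psi$, apply the residue theorem to $\psi/\prod_{e\ne a,b,c}\ell_e^2$ on the line $abc$, multiply by $\alpha_{abc}$, and sum over the lines. We obtain a relation of degree $6$ on $X_\alpha$:
\[
\sum_\sigma\partial_{v_\sigma}(\psi/\Pi_\sigma^2)(p_\sigma)=0.
\]

A septic $\varphi$ singular at all the $p_\sigma$ contains the $35$ lines. On the plane $cd$ it therefore equals $g_{cd}\prod_{e\ne c,d}\ell_e$ for a conic $g_{cd}$. Its quadratic part at $p_\sigma$ is $\sum q^\sigma_{ab}\ell_a\ell_b$, where $q^\sigma_{ab}=(\Pi_\sigma g_{cd})(p_\sigma)$. The quadratic conditions in \eqref{local} read
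\begin{equation}\label{Q1}
r_a:=\sum_{b\in\sigma\setminus a}v_bq^\sigma_{ab}=0\quad(a\in\sigma),\qquad r:=\sum_{\{a,b\}\subset\sigma}v_av_bq^\sigma_{ab}=0.
\end{equation}
They imply $v_ar_a+v_br_b-r=0$, that is,
\begin{equation}\label{Q2}
v_av_bq^\sigma_{ab}=v_cv_dq^\sigma_{cd}.
\end{equation}
We regard \eqref{Q1} and \eqref{Q2}, for all $\sigma$, as linear systems in the $21$ conics $g_{cd}$.

\begin{lemma}\label{lem:fano}
For general $\alpha$:
\begin{itemize}
\item[(a)] the solutions of \eqref{Q2} form a space of dimension at most $21$;
\item[(b)] the system \eqref{Q1} has only the zero solution;
\item[(c)] $L_7(X_\alpha)$ is spanned by $\Pi=\prod_a\ell_a$.
\end{itemize}
\end{lemma}

\begin{proof}
The product $\Pi$ always lies in $L_7(X_\alpha)$, so by semicontinuity we may specialize $\alpha$. Let it vanish on the seven \emph{Fano triples} $\{0,1,3\}+i$ and be general elsewhere. A quadruple either contains exactly one Fano triple or is the complement of one. In the second case we call it \emph{full}.

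(a) Fix $c,d$. The numbers $(g_{cd}/\Pi_\sigma)(p_\sigma)$, for $\sigma=abcd$, are skew in $a,b$. By the residue theorem their sum over $b$ is zero. So they form a circulation on the complete graph on the five other indices, and this circulation determines $g_{cd}$.

By \eqref{Q2}, it vanishes on the edge $ab$ whenever $abc$ or $abd$ is a Fano triple. If $cde$, $eaa'$, $ebb'$ are the Fano triples through $e$, the remaining edges form the two triangles $eaa'$ and $ebb'$. The circulation is constant along each triangle. It is thus determined by its values on $aa'$ and $bb'$, which belong to full quadruples. For each of the seven full $\sigma$, \eqref{Q2} leaves the three unknowns $t^\sigma_{ab}=v_av_bq^\sigma_{ab}=t^\sigma_{cd}$. This proves (a).

(b) Let $\rho$ be a Fano triple and $d\notin\rho$. The equation $r_d=0$ at $\rho\cup d$ has one term for each $e\in\rho$. Let $edd'$ be a Fano triple, $\tau=\rho\setminus e$, and $\sigma=\tau\cup\{d,d'\}$, which is full. By constancy along the triangle $edd'$, the term is $t^\sigma_\tau/\alpha_{\sigma\setminus d}$ times a nonzero constant independent of $\alpha$.

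The $28$ quantities $1/\alpha_{\sigma\setminus d}$, for $\sigma$ full and $d\in\sigma$, are independent parameters. Choose distinct representatives $d(\sigma)\in\sigma$, for instance $6+i\in\{2,4,5,6\}+i$. To the unknown $t^\sigma_\tau$, with $\tau\subset\sigma\setminus d(\sigma)$, attach the equation with $\rho\supset\tau$ and $d=d(\sigma)$. Set the parameters equal to $1$ for $d=d(\sigma)$ and to $0$ otherwise. The resulting $21\times21$ matrix is diagonal and invertible, so it is invertible for general parameters.

(c) By (b), a member of $L_7(X_\alpha)$ contains all the planes. It can thus be written $\sum_dg_d\Pi/\ell_d$ with $g_d$ linear. The cubic condition at $\rho\cup d$ gives $g_d(p_{\rho\cup d})=0$ for the four Fano triples $\rho\not\ni d$. These four points span the hyperplane $\ell_d=0$. Indeed, each index $e\ne d$ belongs to two of the triples, so we can first choose four independent points and then each $\ell_e$ through its two. Hence $g_d$ is a multiple of $\ell_d$.
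\end{proof}

\begin{theorem}\label{th:47}
Every compressed algebra of type $(4,7)$ is smoothable.
\end{theorem}

\begin{proof}
Take $\alpha$ general, and let $I$ be the ideal of $X_\alpha$ and $f$ its relation. Lemma \ref{lem:fano}(c) gives $L_6(X_\alpha)=0$, so $\mathcal Z=\mu_6^{-1}(0)$ is smooth at $(X_\alpha,f)$. By Proposition \ref{prop:crit}, it suffices to find a nearby point of $\mathcal Z$ with $L_7=0$. Suppose there is none. Every tangent vector $(h,f')$ to $\mathcal Z$ extends to an arc. So there is a septic $\varphi$ such that $\Pi+\varepsilon\varphi$ lies in the square of the deformed ideal, modulo $\varepsilon^2$.

At $p_\sigma$ write $I=(z_1,z_2,z_3,w^2)$ with $w(v_\sigma)=1$. Let $\eta_\sigma$ be the constant term of $h(w^2)$. We estimate in two ways the dimension of the space of vectors $\eta\in K^{35}$ that arise.

At $p_\sigma$ we have $f'(w^3)=-\eta_\sigma f(w)$ with $f(w)\ne0$. By Lemma \ref{lem:tangent}, $f'$ is any functional on $R/I^2$ that vanishes on sextics. So the codimension of our space is at most the dimension of the space of sextics lying in $I^2+\mathfrak m^3$ at every $p_\sigma$. By Lemma \ref{lem:fano}(b), applied to their linear multiples, such sextics contain all the planes. They are thus combinations of the seven $\Pi/\ell_d$. Hence the space has dimension at least $28$.

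On the other hand, $\Pi$ has order $4$ at $p_\sigma$. Write its initial form as $\Pi_4=c_0w^4+\sum c_iw^3z_i$ modulo $(z_1,z_2,z_3)^2$. Deforming the generators of $I$ gives
\[
\varphi\equiv\eta_\sigma\Bigl(2c_0w^2+\sum c_iwz_i\Bigr)\pmod{I^2+\mathfrak m^3}.
\]
So $\varphi$ is singular at $p_\sigma$, with $\partial_v\varphi_2=\eta_\sigma\,d\Pi_4|_v$ and $\varphi_2(v)=2\eta_\sigma\Pi_4(v)$. Since $\Pi_4$ is a multiple of $\prod_{a\in\sigma}\ell_a$, we get $v_ar_a=\eta_\sigma\Pi_4(v)$ for all $a\in\sigma$, and $r=2\eta_\sigma\Pi_4(v)$. Thus the conics of $\varphi$ solve \eqref{Q2}. They determine $\eta$, because $\Pi_4(v)\ne0$. By Lemma \ref{lem:fano}(a) the space has dimension at most $21$, a contradiction.
\end{proof}

\section{The remaining smoothable points of embedding dimension $4$}\label{sec:chains}

A \emph{link of degree $d$} is a pair $(Y,Y')$ of disjoint finite subsets of $\PP^3$ with a relation of degree $d$ on $Y\cup Y'$. An irreducible family of links is \emph{bidominant} if each of $Y$ and $Y'$ is a general set of points. Correspondences of this kind were studied by \citet{EHS}. Let $V_d(Y,Y')$ be the space of forms of degree $d$ that are singular on $Y$ and vanish on $Y'$. We use three facts.

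\begin{itemize}
\item[(F1)] A reduced finite zero scheme of a section of a rank $3$ bundle with determinant $\cO(d+4)$ has a relation of degree $d$ \citep{GH}. In any characteristic this follows from the Koszul complex and Serre duality.

\item[(F2)] On a smooth complete intersection curve $C$ of genus $g$, let $a,b>g$ and $a+b=e\deg C$. A general divisor of degree $a$ has a general residual in $|\cO_C(e)|$ that is a general divisor of degree $b$. The two are reduced and disjoint, and form a link by (F1).

\item[(F3)] Let $(Y,Y')$ be a link of degree $d$ with $V_d(Y,Y')=V_d(Y',Y)=0$, and let $Z$ be a set of further points. Then $(Y\cup Z,Y')$ is a limit of links in a bidominant family. Indeed, the equations of the relation have surjective differential with respect to the coefficients on $Y\cup Y'$ and the positions of either one of $Y,Y'$. All the other variables can therefore be moved freely.
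\end{itemize}

Let $m\in\{4,5\}$ and $\delta=(m-2)^2$. A smooth complete intersection $C=V(C_1,C_2)$ of two surfaces of degree $m-2$ has genus $g=1$ or $10$. If $Y'$ consists of $2\delta$ general points of $C$, then
\[
\cM=\cO_C(m-2)(-Y')
\]
is general of degree $g-1$ and has no cohomology. So $Y'$ determines $C$, and a parameter count shows that $8$, or $18$, general points of $\PP^3$ arise in this way. For $m=4$, a quartic singular on $Y'$ vanishes on $C$, since $H^0(\cM^2)=0$. It follows that it lies in $\Sym^2\langle C_1,C_2\rangle$.

\subsection{Links from twisted differential forms}

\begin{lemma}\label{lem:omega}
Let $Y'$ be a set of $2\delta$ general points, and let $C$ be as above.

If $m=4$, there is a link $(Y,Y')$ of degree $4$ with $|Y|=12$ and $V_5(Y,Y')=V_4(Y',Y)=0$.

If $m=5$, there is a link $(Y,Y')$ of degree $7$ with $|Y|=33$ such that:
\begin{itemize}
\item[(a)] the quartics through $Y\cup Y'$ form a $4$-dimensional space $U$ that one point kills, and no nonzero member of $U$ vanishes on $C$;
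\item[(b)] $V_7(Y,Y')=0$;
\item[(c)] four points kill $V_8(Y,Y')$;
\item[(d)] the members of $V_7(Y',Y)$ that vanish on $C$ lie in $C_1U+C_2U$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.} Let $T$ and $\Omega$ be the tangent and cotangent bundles of $\PP^3$. A section of $\Omega(m)$ is a form $\omega=\sum A_i\,dx_i$ with $\sum x_iA_i=0$. For $\xi\in K^4$ put $\omega(\xi)=\sum\xi_iA_i$.

The bundle $\cL=\cM(1)$ is globally generated, with $h^0(\cL)=\delta$ and $h^0(\cL(1))=2\delta$. Let $\Sigma=H^0(C,\Omega(1)\otimes\cL)$, and let $\Sigma_\xi\subset\Sigma$ be defined by $\omega(\xi)=0$. The base point free pencil trick gives $H^1(\Omega(1)\otimes\cL)=0$ and
\begin{equation}\label{pencil}
\dim\Sigma=2\delta,\qquad\dim\Sigma_\xi=\delta\quad(\xi\notin C),\qquad\dim\Sigma_\xi\le\delta+1\quad(\xi\in C).
\end{equation}
Every section of $\Omega(m)|_C$ lifts to $\PP^3$: lift the $A_i$ and correct them by elements of $I_C$. Hence $Y'$ imposes independent conditions on $H^0(\Omega(m))$, and the sections vanishing on $Y'$ map onto $\Sigma$.

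Let $\omega$ be a general such section. Along $C$ it has simple zeros on $Y'$, and we may add to it members of $C_iH^0(\Omega(2))$. So its zeros at $Y'$ are nondegenerate. As $Y'$ is general, $\omega$ is then a general section of $\Omega(m)$. This bundle generates $1$-jets, so the zero scheme $Y\cup Y'$ is reduced, of length $c_3(\Omega(m))=20$ or $51$. By (F1) it has a relation $c$ of degree $3m-8$.

By the Koszul complex, for $d\ne2m-4$ the forms of degree $d$ through $Y\cup Y'$ are the contractions $\omega(\theta)$ with $\theta\in H^0(T(d-m))$. In particular there are none for $d<m-1$, and for $d=m-1$ they form the $4$-dimensional space $U=\{\omega(\xi)\}$. The form $\omega(\theta)$ is singular at $p\in Y\cup Y'$ exactly when $\theta(p)=0$.

\emph{Step 2: dependencies.} Let $(m,d)$ be $(4,5)$, $(5,7)$ or $(5,8)$, so that the components of $\theta$ have degree $e=d-m+1$. By a dimension count, the functions on $Y\cup Y'$ orthogonal to all forms of degree $e$ are the products $c\eta$ with $\eta$ a form of degree $3m-8-e$. Let $Z\subset Y\cup Y'$. A linear dependency among the conditions $\theta|_Z=0$ is therefore given by four such forms with
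\begin{equation}\label{dep}
\eta_0=\dots=\eta_3=0\ \text{ on }(Y\cup Y')\setminus Z,\qquad\sum x_i\eta_i=0\ \text{ on }Y\cup Y'.
\end{equation}

\emph{Step 3: the case $m=4$.} By \eqref{pencil}, the condition $\omega(\xi)|_C=0$ has codimension $4$ for $\xi\notin C$ and at least $3$ for $\xi\in C$. So $U\cap I_C=0$ for general $\omega$. In \eqref{dep} with $Z=Y$, the $\eta_i$ lie in $\langle C_1,C_2\rangle$ and $\sum x_i\eta_i\in U\cap I_C=0$. Since $C_1,C_2$ have no linear syzygy, $\eta=0$. The $36$ conditions are thus independent on the $36$-dimensional space $H^0(T(1))$, and $V_5(Y,Y')=0$.

A general $\omega$ has no four coplanar zeros. Indeed, four noncollinear points impose $12$ conditions on $\Omega(4)$, while four collinear zeros force a line of zeros. So any seven zeros are independent on quadrics. A nonzero member of $V_4(Y',Y)$ would be a product $QQ'$ of members of $\langle C_1,C_2\rangle$. Then $cQ$ and $cQ'$ would be nonzero dependencies on quadrics with disjoint supports in $Y$. This is impossible, since $|Y|<16$.

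\emph{Step 4: proof of \textup{(a)} and \textup{(b)}.} Now let $m=5$. Fix $p\in Y'$, and let $\langle C_1,C_2,C_3\rangle$ be the net of cubics through $Y'\setminus p$. The products $\ell C_3$ with $\ell$ linear and $\ell(p)=0$ span a $3$-dimensional subspace $\Lambda\subset H^0(\cL)$. By \eqref{pencil}, the condition $\omega(\xi)|_C\in\Lambda$ has codimension at least $5$. So for general $\omega$,
\begin{equation}\label{inj}
U\longrightarrow H^0(\cL)/\Lambda\quad\text{is injective.}
\end{equation}
That one point kills $U$ is an open condition on $\omega$. It holds for the form given in an affine chart by $\sum x_i\,dx_i$, where $U=\langle x_1,x_2,x_3,\sum x_i^2\rangle$. This proves (a).

Take $d=7$ and $Z=Y$ in \eqref{dep}. The quintics through $Y\cup Y'$ are generated by $U$. After changing the $\eta_i$ by members of $U$, we may therefore assume that $\eta$ is a section of $\Omega(5)$ vanishing on $Y'$. These sections form a space of dimension $84-54=30$, and $\omega$ gives the zero dependency. So the $99$ conditions have rank at least $70=h^0(T(2))$. This proves (b).

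\emph{Step 5: proof of \textup{(c)}.} Take $d=8$ and $Z=Y\cup p$. The $\eta_i$ lie in the net, so $\sum x_i\eta_i=\sum\ell_kC_k\in U$ with $\ell_3(p)=0$. By \eqref{inj} this sum is zero, whence $\ell_3=0$ and $\eta=0$. The octics through $Y\cup Y'$ form a space of dimension $h^0(T(3))-h^0(\Omega(2))=114$. So $W=V_8(Y\cup p,Y'\setminus p)$ has dimension $114-102=12$. It contains the $10$-dimensional space $\Sym^2U$.

We claim that the members of $W$ singular at three general points lie in $\Sym^2U$. Let $g\in W$, and let $u$ be the map defined by $U$. By (a), for general $q$ there is $G_q\in\Sym^2U$ with $g-G_q$ singular at $q$. It is unique up to quadrics singular at $u(q)$. Let $\beta(q,q')$ be the value of its polar form at $(u(q),u(q'))$, and put
\[
\gamma_{q,q'}(g)=\beta(q,q')-\beta(q',q).
\]
This vanishes if $g\in\Sym^2U$, or if $g$ is singular at $q$ and $q'$.

Suppose $\gamma_{q,q'}(g)=0$ identically. Then $\beta$ is a symmetric bilinear form in $u(q),u(q')$, and $\beta(q,q)=2g(q)$. If $\mathrm{char}(K)\ne2$, this gives $g\in\Sym^2U$. In characteristic $2$ the form $\beta$ is alternating, and subtracting a member of $\Sym^2U$ from $g$ makes it zero. Then $d(g/A^2)=0$ for $0\ne A\in U$, so $g$ is the square of a quartic, which must lie in $U$.

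Thus the $\gamma_{q,q'}$ span the dual of the plane $W/\Sym^2U$. If $\gamma_{q,q'}$ and $\gamma_{q,q''}$ were always proportional, skew symmetry would make their direction constant. So they are independent for general points, and the claim follows.

Let $W'\subset V_8(Y,Y')$ consist of the members singular at three general points. Those that are also singular at $p$ are multiples of $Q^2$, where $Q\in U$ passes through the three points. Since $Q$ is general in $U$, it is nonsingular at $p$. Scaling affine coordinates centred at $p$ degenerates $W'$ to a subspace of $\langle x_1,x_2,x_3,x_1^2\rangle$, which one point kills. This proves (c).

\emph{Step 6: proof of \textup{(d)}.} Let $\Theta\subset H^0(C,T(2)(-Y'))$ consist of the restrictions of the sections of $T(2)$ that vanish on $Y'$. The Euler sequence gives
\[
H^0(C,T(2)(-Y'))\cong H^1(\cO_C(2)(-Y'))\twoheadrightarrow H^1(\cO_C(2))=K.
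\]
This map is zero on $\Theta$, so $\Theta$ is a proper subspace.

Fix $\xi\notin C$, and let $\cF\subset\Omega(1)|_C$ be the kernel of contraction with $\xi$. It has rank $2$, and $\cF^*=\cF(1)$. Since $\cM$ has no cohomology,
\[
H^0(C,T(2)(-Y'))\cong H^0(\cF^*\otimes\cM)=H^0(\cF\otimes\cL)=\Sigma_\xi.
\]
Under this isomorphism, contraction with $\omega_0\in\Sigma_\xi$ becomes the wedge product with $\omega_0$.

A general pencil of planes through $\xi$ gives an extension $0\to\cM\to\cF\otimes\cL\to\cL\to0$, which does not split because $H^0(\cF)=0$. So the members of $\Sigma_\xi\cong H^0(\cL)$ have no common zero and do not all lie in a line subbundle. A general $\omega_0\in\Sigma_\xi$ therefore vanishes nowhere and is not in $\Theta$. The kernel of the wedge product with it is $K\omega_0$. Hence contraction with $\omega_0$ is injective on $\Theta$, and so is contraction with a general $\omega$.

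Consequently, if $\omega(\theta)\in V_7(Y',Y)$ vanishes on $C$, then $\theta|_C=0$. Since $H^1(T(-4))=0$, we get $\theta\in C_1H^0(T(-1))+C_2H^0(T(-1))$, which proves (d).
\end{proof}

\begin{lemma}\label{lem:links}
For $d=0,1,\dots,5$ there are bidominant families of links $(Y,Y')$ of degree $d$ with respective cardinalities
\[
(1,1),\quad(4,1),\quad(4,4),\quad(8,4),\quad(12,8),\quad(18,12).
\]
Their general members satisfy $V_d(Y,Y')=0$. Moreover, $V_{d+1}(Y,Y')=0$ if $d\ne3$, and $V_4(Y',Y)=0$ if $d=4$.
\end{lemma}

\begin{proof}
If $\dim V_{d+1}(Y,Y')<4$, then $V_d(Y,Y')=0$. For $d\le1$ take general points. For $d=2,3$ apply (F2) on an elliptic quartic. If $d=2$, the link is cut out by three quadrics $Q_i$. A cubic $\sum\ell_iQ_i$ is singular on $Y$ only if the $\ell_i$ vanish on $Y$, so $V_3(Y,Y')=0$. If $d=3$, we have seen that $\dim V_4(Y,Y')=3$. For $d=4$ use Lemma \ref{lem:omega} and (F3).

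Let $d=5$. By (F2) there is a link $(Z,Y')$ of $15$ and $12$ general points, cut out by a net of cubics $B_1$. Neither set lies on a quadric, so $V_5(Z,Y')=V_5(Y',Z)=0$. By (F3) it is enough to prove $V_6(Y,Y')=0$ for $Y=Z\cup\{q_1,q_2,q_3\}$ with the $q_i$ general.

Let $B$ be the $5$-dimensional space of cubics through $Z$, and $B_0$ the pencil through $Y$, so that $B=B_0\oplus B_1$. A member of $V_6(Y,Y')$ is the image of some $G\in B_1\cdot B\subset\Sym^2B$. On the base curve $C$ of $B_0$, put $\cM=\cO_C(3)(-Y)$. Then $B/B_0$ has a basis $s_1,s_2,s_3$, where $s_i$ spans $H^0(\cM(q_i))$.

The restriction $\sum a_{ik}s_is_k$ of $G$ vanishes doubly at each $q_i$. This gives $a_{ii}=0$ and three equations in $a_{12},a_{13},a_{23}$ whose determinant is, up to a nonzero factor,
\[
s_2'(q_1)s_3'(q_2)s_1'(q_3)+s_3'(q_1)s_1'(q_2)s_2'(q_3).
\]
Here $s_i'(q_k)=0$ if and only if $\cM(q_i-q_k)$ is effective. These six conditions define distinct nontrivial translates of the theta divisor. The determinant is nonzero at a general point of one of them, hence also for general $\cM$. So $G\in B_0\cdot B$. Singularity at the $q_i$ now gives $G\in\Sym^2B_0$, and this space meets $B_1\cdot B$ in zero.
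\end{proof}

\subsection{Chains of links}

We now assemble links into a configuration in $\PP^4$, with coordinates $(x,y)\in K^4\times K$. Let $Y_0,\dots,Y_j\subset\PP^3$ be such that $(Y_a,Y_{a+1})$ is a link of degree $j-1-a$, and fix coordinate vectors for all the points. For $p\in Y_a$ with $0<a<j$, let $u_p$ be its coefficient in $(Y_a,Y_{a+1})$ divided by its coefficient in $(Y_{a-1},Y_a)$. Put $u_p=1$ on $Y_j$ and $u_p=0$ on $Y_0$. A \emph{point of level $a$} is a point $(q,t^{1/2-2a})$ with $q\in K^4$ general.

\begin{lemma}\label{lem:chain}
Assume that $V_{j-2}(Y_1,Y_0\cup Y_2)=0$, and that $V_{j-1-a}(Y_a,Y_{a+1})=0$ for $a\ne1$. Then over $K((t^{1/2}))$ there is a set $X\subset\PP^4$ of $\sum|Y_a|$ points with a relation of degree $j-1$ and $L_{j-1}(X)=0$, which has the following property.

Write a nonzero $\varphi\in L_j(X)$ as $\sum_bt^{b^2-b}y^b\tilde g_b(x)$, scaled so that the $\tilde g_b$ are integral and their reductions $g_b$ are not all zero. Then, with $g_{j+1}=0$,
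\begin{equation}\label{limit}
g_a\text{ is singular on }Y_a,\qquad g_1=0\text{ on }Y_0,\qquad g_{a-1}=u^2g_{a+1}\text{ on }Y_a\ \ (a\ge1).
\end{equation}
If $\varphi$ is also singular at a point of level $a$, then $g_a$ is singular at $q$ and $g_{a+1}(q)=0$.
\end{lemma}

\begin{proof}
To $p\in Y_a$ attach the point $(p,u_pt^{1-2a})$ with coefficient $\gamma_pt^{a(a-1)}$; for $p\in Y_0$ use these formulas with $a=1$. We treat $p$, $u_p$ and $\gamma_p$ as unknowns. The relation, evaluated on $y^bg(x)$ and multiplied by $t^{b^2}$, reads
\[
\sum_p\gamma_pu_p^b\,t^{(b-a)(b-a+1)}g(p)=0\qquad(\deg g=j-1-b).
\]
At $t=0$, with the given values of $p,u_p$ and suitable $\gamma_p\ne0$, this is the relation of the link $(Y_b,Y_{b+1})$.

Let $(g_0,\dots,g_{j-1})$ be a covector annihilating the Jacobian at this solution. Then $g_0$ is singular on $Y_0$ and $g_1$ vanishes on $Y_0$. On $Y_a$, for $a\ge1$, we get $g_{a-1}=g_a=0$ and $dg_{a-1}+u\,dg_a=0$. The hypotheses give $g_0=0$, $g_1=0,\dots$ in turn. So the Jacobian is surjective, and Hensel's lemma gives a solution over $K[[t^2]]$. This defines $X$. The Jacobian stays surjective, so $L_{j-1}(X)=0$.

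At a point coming from $Y_a$ with $a\ge1$, the factor $t^{b^2-b}y^b$ has valuation $(b-a)^2-a^2$. The leading terms of $\varphi=\partial_x\varphi=0$ show that $g_a$ is singular at $p$. The leading term of $(y\partial_y-a)\varphi=0$ gives $g_{a-1}(p)=u_p^2g_{a+1}(p)$. At a point coming from $Y_0$, the coordinate $y$ has positive valuation, and we use $\partial_y\varphi=0$ instead. At a point of level $a$, the valuation is $(b-a)^2-(b-a)/2$ up to a constant. Its two least values occur at $b=a$ and $b=a+1$, which gives the last statement.
\end{proof}

\begin{theorem}\label{th:4}
For $j\in\{3,4,5,6,8\}$, every compressed algebra of type $(4,j)$ is smoothable.
\end{theorem}

\begin{proof}
We use the following chains and additional points.
\begin{center}
\begin{tabular}{cllc}
$j$&$|Y_0|,\dots,|Y_j|$&levels of the points of $Z$&$N(4,j)$\\\hline
$3$&$4,4,1,1$&none&$10$\\
$4$&$8,4,4,1,1$&$0,0$&$20$\\
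$5$&$12,8,4,4,1,1$&none&$30$\\
$6$&$18,12,8,4,4,1,1$&$2,2$&$50$\\
$8$&$33,18,18,12,8,4,4,1,1$&$0,0,0,0,1,2$&$105$
\end{tabular}
\end{center}
The links of degree at most $5$ come from Lemma \ref{lem:links}. For $j=8$, the link $(Y_0,Y_1)$ comes from Lemma \ref{lem:omega}, and $Y_2$ is residual to $Y_1$ in $|\cO_C(4)|$, as in (F2). By bidominance, all the links of a chain can be taken general in their families.

The hypotheses of Lemma \ref{lem:chain} have been checked, except $V_6(Y_1,Y_0\cup Y_2)=0$ for $j=8$. A member $g$ of this space restricts to a section of $\cM(-1)$, so it vanishes on $C$. Being singular on $Y_1$, it lies in $I_C^2$. By Lemma \ref{lem:omega}(d), $x_0g=C_1U_1+C_2U_2$ with $U_i\in U$. Then $U_i\in U\cap I_C=0$, and $g=0$.

By Proposition \ref{prop:crit}, it remains to show that all the $g_b$ vanish when $\varphi\in L_j(X\cup Z)$. Read \eqref{limit} from the end of the chain. It gives $g_j=g_{j-1}=g_{j-2}=0$. Lemma \ref{lem:links} then gives $g_{j-3}=0$, and $g_{j-5}=0$ if $j\ge5$. This settles $j=3$. For $j\ge4$ we have $g_{j-4}=G(Q_1,Q_2)$, where $G$ is a binary quadratic form and $\langle Q_1,Q_2\rangle$ is the pencil of quadrics through $Y_{j-4}$.

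If $j=5$, then $g_1\in V_4(Y_1,Y_0)=0$. If $j=4$ or $6$, the two points of $Z$ force $G=0$, and for $j=6$ we then get $g_0\in V_6(Y_0,Y_1)=0$.

Let $j=8$, and let $c$ be the relation of $(Y_2,Y_3)$. The functions on $Y_3$ orthogonal to all quadrics form a space of dimension $2$. It has the basis $ucQ_1,ucQ_2$. It also has the basis $cC_1,cC_2$, because the square of a member of $\langle C_1,C_2\rangle$ vanishing on $Y_3$ lies in $V_6(Y_2,Y_3)=0$. So we may assume $C_i=uQ_i$ on $Y_3$. By \eqref{limit},
\[
g_2-G(C_1,C_2)\in V_6(Y_2,Y_3)=0.
\]
The points of levels $2$ and $1$ make $g_2$ singular at one general point and zero at another. Hence $G=0$ and $g_2=g_4=0$.

Next, $g_1\in V_7(Y_1,Y_0\cup Y_2)$ restricts to a section of $\cM$, so it vanishes on $C$. By Lemma \ref{lem:omega}(d) it lies in $C_1U+C_2U$, which has dimension $8$. The point of level $1$ imposes four conditions on this space, by Lemma \ref{lem:omega}(a). The four points of level $0$ impose one more each, so $g_1=0$.

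Finally, $g_0\in V_8(Y_0,Y_1)$ is singular at four general points. It is zero by Lemma \ref{lem:omega}(c).
\end{proof}

\end{document}
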